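\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
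\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Picard $1$--motives with arbitrary support and modulus]{Galois module structure and Fitting ideals\\ of Picard $1$--motives with arbitrary support and modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM_{\cS,\cT}$ be the Picard $1$--motive attached to a $G$--Galois cover of curves and to two disjoint, finite, $G$--stable sets of points. When both sets are non-empty and $\cS$ contains the ramification locus, Greither and Popescu showed that $T_\ell(\cM_{\cS,\cT})$ is $\ZZ_\ell[G]$--projective. For abelian covers over a finite field they showed that an equivariant $L$--function generates its Fitting ideal. We remove all the hypotheses on $\cS$ and $\cT$. We give a necessary and sufficient condition for projectivity and describe the $\ZZ_\ell[G]$--module in general. For abelian covers over a finite field we determine the Fitting ideal for every $\cS$, $\cT$ and $\ell$. This includes the Tate module of the Jacobian, and it gives the Fitting ideal over $\ZZ[G]$ of the divisor class group in every abelian extension of global function fields. Besides the $L$--function and the decomposition groups, the answer involves a global invariant defined by class field theory. We show that, for every $\ell$, this invariant cannot be omitted.
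\end{abstract}

\maketitle

\section{\bf Introduction}

This paper has a geometric aim and an arithmetic one. Both concern the $\ell$--adic realizations of the Picard $1$--motive $\cM_{\cS,\cT}$ attached to a $G$--Galois cover $Z\to Z'$ of smooth, projective curves and to disjoint, finite, $G$--stable sets $\cS,\cT\subset Z$. Greither and Popescu \cite{GP1} work under the hypothesis
\begin{equation}\label{H}
\cS\neq\emptyset,\qquad \cT\neq\emptyset,\qquad \cS\text{ contains the ramification locus.}
\end{equation}
They prove that $T_\ell(\cM_{\cS,\cT})$ is $\ZZ_\ell[G]$--projective and that, for abelian covers over a finite field, its Fitting ideal is generated by an equivariant $L$--function. Hypothesis (\ref{H}) excludes the Jacobian and the generalized Jacobians, which are the $1$--motives that govern class groups. We remove it from both theorems.

{\it First}, we work over an algebraically closed field of characteristic $p\geq0$, with $G$ arbitrary. For $\ell\ne p$, let $\varepsilon\in\{0,1,2\}$ be the number of empty sets among $\cS$ and $\cT$. We prove that $T_\ell(\cM_{\cS,\cT})$ is projective if and only if every element of order $\ell$ in $G$ has exactly $\varepsilon$ fixed points outside $\cS\cup\cT$. A similar criterion holds for $\ell=p$ (see Theorem \ref{criterion}). We also describe the module when it is not projective (see Theorem \ref{structure}).
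\medskip

{\it Second}, we let $K/k$ be any finite abelian extension of global function fields, of group $G$, and $S,\Sigma$ any two disjoint finite sets of places of $k$. Let $G_\infty$ be the Galois group over $k$ of the maximal constant field extension of $K$. Our main result, Theorem \ref{main}, is the equality
\[
\Fit_{\ZZ_\ell[[G_\infty]]}\bigl(T_\ell(M_{S,\Sigma})\bigr)=\Theta_{R,\Sigma}\cdot[\Omega^\flat,\Omega]\cdot\ZZ_\ell[[G_\infty]].
\]
Here $R\supseteq S$ is a non-empty set containing the ramified places outside $\Sigma$, and $\Theta_{R,\Sigma}$ is the equivariant $L$--function. The module $\Omega$ is a second syzygy of a module of divisors, so it depends only on decomposition groups. The bracket is an ideal of determinants. If $\Sigma\ne\emptyset$, then $\Omega^\flat=\Omega$. If $\Sigma=\emptyset$, then $\Omega^\flat$ is cut out in $\Omega$ by the invariant map of global class field theory. None of these objects depends on $\ell$. (For $\ell=p$ the left-hand side does not depend on $\Sigma$, and one first deletes the wildly ramified places from $\Sigma$.)

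Taking $S=\Sigma=\emptyset$, we obtain $\Fit_{\ZZ[G]}(\Pic^0(K))$, with no prime and no character left out (see Corollary \ref{classgroups}). In general the answer is a finite list of determinants. In \S5 we give closed formulas in several broad cases. One of them sharpens the refined Brumer--Stark theorem of \cite{GP1} to an equality of ideals. In \S6 we compute $\Omega^\flat$ for unramified cyclic extensions and deduce that the $L$--function and the ramification data do {\it not} determine the Fitting ideal of the class group.
\medskip

For function fields, the closest earlier results are those of \cite{GP2} and their extensions in \cite{ABBL,BBC}. They concern mainly the duals of $T_\ell(J)$ and of $\Pic^0(K)$, for covers with a totally (or almost totally) ramified place. Witte \cite{Witte} generalized the main conjecture of \cite{GP1} to non-abelian extensions, in $K$--theoretic form. The case where $\Sigma=\emptyset$ and $S\ne\emptyset$ contains the ramified places underlies \cite{DP}, and the corresponding higher Fitting ideals are studied in \cite{PY}.

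Our method owes most to work on number fields. The ideal $[\Omega,\Omega]$ is a determinantal form of Kataoka's shifted Fitting ideal \cite{Kataoka}, which grew out of \cite{GK}. The case $\Sigma\neq\emptyset$ of Theorem \ref{main} is the function field counterpart of theorems of Greither--Kataoka--Kurihara \cite{GKK} and Atsuta--Kataoka \cite{AK}. The formula for duals in \S5 is modelled on Kurihara's conjecture \cite{Kurihara}, proved in \cite{DK}, and has an additional term for the trivial character. Popescu and Yin \cite[Corollary 1.6]{PY} remove the auxiliary modulus from the formula of \cite{AK} under a ramification hypothesis. The essentially new case here is $\Sigma=\emptyset$ with arbitrary ramification, and above all $S=\Sigma=\emptyset$, where the trivial and the cyclotomic characters interact. The idea that a global class should control this interaction is suggested by the description of $\pi_2$ of a $4$--manifold in \cite{HK}.

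\section{\bf Picard $1$--motives and change of support and modulus}

We collect the facts that we need from \cite[\S10]{Deligne} and \cite[\S2]{GP1}. Let $Z$ be a smooth, projective, connected curve over an algebraically closed field $\kappa$ of characteristic $p\ge0$, with function field $\cK$. (The modules attached in \cite{GP1} to non-connected curves are induced from a component, so we lose nothing.) Let $\cS,\cT$ be disjoint, finite, possibly empty sets of closed points. Put
\[
\cK^\times_\cT:=\{f\in\cK^\times\mid f(w)=1\text{ for all }w\in\cT\},\qquad \Pic_\cT(Z):=\Div(Z\setminus\cT)/\dv(\cK_\cT^\times).
\]
The degree zero part of $\Pic_\cT(Z)$ is $J_\cT(\kappa)$. The generalized Jacobian $J_\cT$ is an extension of the Jacobian $J$ by the torus $\tau_\cT$, with $\tau_\cT(\kappa)=\Hom(\Div^0(\cT),\kappa^\times)$. The Picard $1$--motive is $\cM_{\cS,\cT}=[\Div^0(\cS)\to J_\cT]$. Its realization $T_\ell(\cM_{\cS,\cT})$ has a functorial filtration with graded pieces $T_\ell(\tau_\cT)$, $T_\ell(J)$ and $\Div^0(\cS)\otimes\ZZ_\ell$.

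We put $\ZZ_\ell(1):=T_\ell(\kappa^\times)$, which is zero if $\ell=p$. For a set $A$, we put $\varepsilon(A):=1$ if $A$ is empty and $\varepsilon(A):=0$ otherwise. For $\cS\subseteq\cS'$ and $\cT\subsetneq\cT'$ the filtration gives exact sequences
\begin{gather}
0\to T_\ell(\cM_{\cS,\cT})\to T_\ell(\cM_{\cS',\cT})\to \bigl(\Div^0(\cS')/\Div^0(\cS)\bigr)\otimes\ZZ_\ell\to0,\label{changeS}\\
0\to\ZZ_\ell(1)^{\varepsilon(\cT)}\to\Div(\cT'\setminus\cT)\otimes\ZZ_\ell(1)\to T_\ell(\cM_{\cS,\cT'})\to T_\ell(\cM_{\cS,\cT})\to0.\label{changeT}
\end{gather}
In particular, $T_p(\cM_{\cS,\cT})$ does not depend on $\cT$. Also, replacing an empty set by a single point does not change $T_\ell(\cM_{\cS,\cT})$. By \cite[Proposition 2.9 and Remark 3.8]{GP1},
\begin{equation}\label{modl}
T_\ell(\cM_{\cS,\cT})/\ell\simeq\ker\bigl(\cK_\cT^\times/\cK_\cT^{\times\ell}\longrightarrow\Div(Z\setminus(\cS\cup\cT))/\ell\bigr).
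\end{equation}
For $\ell\neq p$, Cartier duality gives a perfect pairing
\begin{equation}\label{weil}
T_\ell(\cM_{\cS,\cT})\times T_\ell(\cM_{\cT,\cS})\longrightarrow\ZZ_\ell(1).
\end{equation}
Up to sign, it makes the projection onto $\Div^0(\cS)\otimes\ZZ_\ell$ adjoint to the inclusion of $T_\ell(\tau_\cS)$ (see \cite[\S10]{Deligne} and \cite[\S5.3]{GP1}). All these maps commute with the automorphisms of $Z$ which preserve the sets involved, including those acting non-trivially on $\kappa$.

We write $A\{\ell\}$ for the $\ell$--primary torsion of an abelian group $A$. We use freely the standard facts on cohomological triviality in \cite[Chpts.~IX--X]{Serre}.

\section{\bf The Galois module structure of $\ell$--adic realizations}

Let $G$ be a finite group of $\kappa$--automorphisms of $Z$ preserving $\cS$ and $\cT$. In this section, {\it if $\ell=p$ we take $\cT=\emptyset$}, which is no restriction. We put
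\[
\varepsilon:=\varepsilon(\cS)+\varepsilon(\cT)\quad\text{if }\ell\ne p,\qquad\qquad\varepsilon:=\varepsilon(\cS)\quad\text{if }\ell=p.
\]

\begin{lemma}\label{tsen}
If $\ell\neq p$, then $\widehat H^i(G,\cK_\cT^\times)\{\ell\}=0$ for all $i\in\ZZ$, even if $\cT$ contains ramified points.
\end{lemma}
\begin{proof}
Weak approximation gives $\cK^\times/\cK_\cT^\times=\bigoplus_{w\in\cT}\cK_w^\times/U^1_w$, where $U^1_w$ is the group of principal units of the completion $\cK_w$. Function fields of curves over $\kappa$ and their completions have trivial Brauer group. Together with Hilbert's Theorem 90, this shows that $\cK^\times$ is cohomologically trivial over $G$, and that $\cK_w^\times$ is so over the stabilizer of $w$. Since $U_w^1$ is uniquely $\ell$--divisible, Shapiro's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{criterion}
The module $T_\ell(\cM_{\cS,\cT})$ is $\ZZ_\ell[G]$--projective if and only if every element of order $\ell$ in $G$ has exactly $\varepsilon$ fixed points on $Z\setminus(\cS\cup\cT)$.
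\end{theorem}
\begin{proof}
Put $M:=T_\ell(\cM_{\cS,\cT})$. Since $M$ is $\ZZ_\ell$--free, it is projective if and only if it is cohomologically trivial. Both conditions in the theorem can be tested on an $\ell$--Sylow subgroup, so we assume that $G$ is a non-trivial $\ell$--group.
\medskip

\noindent{\bf Step 1. Sufficiency for $\varepsilon=0$.} Here $G$ acts freely outside $\cS\cup\cT$. If $\ell=p$, apply \cite[Theorem 3.9]{GP1} with an auxiliary free orbit as modulus. Let $\ell\neq p$. Since $\cS\ne\emptyset$, the cokernel of $\cK_\cT^\times\to\Div(Z\setminus(\cS\cup\cT))$ is a quotient of the divisible group $J_\cT(\kappa)$. Hence the map in (\ref{modl}) is onto. Its target is an induced module. Its source is cohomologically trivial by Lemma \ref{tsen}, because $\cT\neq\emptyset$ makes $\cK_\cT^\times$ torsion free. So $M/\ell$ is cohomologically trivial, and therefore $M$ is too.
\medskip

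\noindent{\bf Step 2. Necessity.} We may assume that $G=\langle g\rangle$ has order $\ell$. Let $f$ be the number of fixed points of $g$ outside $\cS\cup\cT$. Form $\cS'$ by adding these points and one free orbit to $\cS$. The trace of $g$ on a projective module is $0$. By Step 1 and (\ref{changeT}), with $\cT'\setminus\cT$ a free orbit, its trace on $T_\ell(\cM_{\cS',\cT})$ is $\varepsilon-\varepsilon(\cS)$. Its trace on $\Div^0(\cS')/\Div^0(\cS)$ is $f-\varepsilon(\cS)$. By (\ref{changeS}), its trace on $M$ is $\varepsilon-f$. So $f=\varepsilon$ if $M$ is projective.
\medskip

\noindent{\bf Step 3. Sufficiency for $\varepsilon=1$.} A central element of order $\ell$ has a unique fixed point $x\notin\cS\cup\cT$. Then $G$ fixes $x$, so it acts freely outside $\cS\cup\cT\cup\{x\}$. Add $x$ to $\cS$ if $\cS$ is empty, and to $\cT$ otherwise. This does not change $M$, and Step 1 applies.
\medskip

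\noindent{\bf Step 4. Sufficiency for $\varepsilon=2$.} Now $\ell\ne p$ and $M=T_\ell(J)$. Let $x,y$ be the fixed points of a central element of order $\ell$. The stabilizer $G_0$ of $x$ is non-trivial and has index at most $2$. It fixes $y$ and acts freely elsewhere. By Step 1, $M=T_\ell(\cM_{\{x\},\{y\}})$ is $\ZZ_\ell[G_0]$--projective. If $G=G_0$, we are done.

Otherwise $\ell=2$. Put $Z_0:=Z/G_0$. We claim that the involution of $Z_0$ given by $G/G_0$ has exactly two fixed points. Suppose that $g\in G\setminus G_0$ fixes a point. That point is neither $x$ nor $y$, so $g^2=1$, and $g$ has two fixed points. Thus at most $2|G_0|$ points are fixed by elements of $G\setminus G_0$, and $G_0$ permutes them freely. So the involution has at most two fixed points. Their number is even, by the Hurwitz formula.

If it were zero, $Z\to Z/G$ would have a single branch point. By Kummer theory, an abelian cover of degree prime to $p$ cannot have exactly one branch point. So we would have $G_0\subseteq[G,G]$. Then $G$ would be cyclic and $G_0$ trivial, a contradiction. This proves the claim.

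By the case already treated, $T_\ell(J_{Z_0})$ is $\ZZ_\ell[G/G_0]$--projective. Since $Z\to Z_0$ is totally ramified at $x$, pull-back is injective on $J_{Z_0}[\ell]$. Hence $T_\ell(J_{Z_0})$ is a saturated submodule of $M^{G_0}$. It contains all norms, so it equals $M^{G_0}$. Consequently $H^i(G,M)=H^i(G/G_0,M^{G_0})=0$ for $i=1,2$. As $G$ is an $\ell$--group, $M$ is cohomologically trivial.
\end{proof}

We now describe the module in general. Choose a non-empty, finite, $G$--stable set $\cR\supseteq\cS$, disjoint from $\cT$, such that $G$ acts freely outside $\cR\cup\cT$. Put $\mathcal B:=(\Div^0(\cR)/\Div^0(\cS))\otimes\ZZ_\ell$, and choose a surjection $F\to\mathcal B$ with $F$ free of finite rank over $\ZZ_\ell[G]$.

Suppose that $\cT=\emptyset$ and $\ell\neq p$. By Lemma \ref{tsen} and the sequence $0\to\cK_\cR^\times\to\Div(Z\setminus\cR)\to\Pic_\cR(Z)\to0$, the group $\Pic_\cR(Z)$ has no $\ell$--primary Tate cohomology. The degree therefore gives a map
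\[
\deg: H^1(G,\tau_\cR(\kappa))\{\ell\}\longrightarrow H^1(G,J_\cR(\kappa))\{\ell\}\simeq\widehat H^0(G,\ZZ)\{\ell\}.
\]
Its source is dual to $\widehat H^{-2}(G,\Div^0(\cR)\otimes\ZZ_\ell)$, in which the annihilator of $\ker(\deg)$ is cyclic. Let $c\in\widehat H^{-2}(G,\mathcal B)$ be the image of a generator of this annihilator. Choose an exact sequence of $\ZZ_\ell[G]$--lattices $0\to\ZZ_\ell\to P^0\to P^1\to L\to0$ with $P^0,P^1$ projective. By dimension shifting, $c$ is a map $L\to\mathcal B$, defined up to maps which factor through a projective.

Two lattices are called stably isomorphic if they become isomorphic after adding projective lattices.

\begin{theorem}\label{structure}
The module $T_\ell(\cM_{\cS,\cT})$ is stably isomorphic to $\ker(F\to\mathcal B)$ if $\cT\neq\emptyset$ or $\ell=p$, and to $\ker(F\oplus L\to\mathcal B)$ otherwise. This property and its character determine it up to isomorphism.
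\end{theorem}
\begin{proof}
By (\ref{changeS}), our module is the kernel of a surjection $N:=T_\ell(\cM_{\cR,\cT})\to\mathcal B$. In the first case $N$ is projective by Theorem \ref{criterion}, and Schanuel's lemma applies.

In the second case, (\ref{changeT}) with $\cT'$ a free orbit shows that $N$ is a possible choice of $L$. Any two choices are stably isomorphic. The class of the map $N\to\mathcal B$ generates the image of $\widehat H^{-2}(G,N)\to\widehat H^{-2}(G,\mathcal B)$. By (\ref{weil}), the dual of $\widehat H^{-2}(G,N)\to\widehat H^{-2}(G,\Div^0(\cR)\otimes\ZZ_\ell)$ is $\pm\deg$. So this class is a $\ZZ_\ell^\times$--multiple of $c$. In the stable category of lattices the kernel of a surjection is its fibre, and the first assertion follows.

The last assertion holds because projective lattices are determined by their characters and the Krull--Schmidt theorem allows cancellation.
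\end{proof}

For $\ell=p$, descriptions of this kind go back to \cite{RVM,Stalder}.

\section{\bf Fitting ideals of $\ell$--adic realizations over finite fields}

\subsection{\bf Algebraic preliminaries.}\label{prelim}
Let $\Lambda$ be a commutative Noetherian ring with total ring of fractions $Q_\Lambda$. Let $B$ be a $\Lambda$--module killed by a non-zero-divisor, and consider an exact sequence
\begin{equation}\label{syzygy}
0\longrightarrow\Omega\longrightarrow\Lambda^{m+r}\overset d\longrightarrow\Lambda^m\longrightarrow B\longrightarrow0,\qquad r\geq1.
\end{equation}
Choose a matrix $\rho$ over $Q_\Lambda$ with $d\rho=1$. For $\omega_1,\dots,\omega_r\in\Omega$, viewed as columns, put
\[
[\omega_1,\dots,\omega_r]:=\det(\omega_1|\cdots|\omega_r|\rho)\in Q_\Lambda.
\]
This does not depend on $\rho$, because $\Omega\otimes Q_\Lambda$ is projective of rank $r$. For a submodule $\Omega'\subseteq\Omega$, we let $[\Omega',\Omega]$ be the $\Lambda$--module generated by all $[\omega_1,\dots,\omega_r]$ with $\omega_1\in\Omega'$ and $\omega_2,\dots,\omega_r\in\Omega$. Its formation commutes with flat base change. As usual, $\Fit_\Lambda$ denotes the ideal of maximal minors of a presentation.

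\begin{proposition}\label{minors}
Assume that $\Lambda$ is local. Let $\Phi\in M_n(\Lambda)$, $b,c\in\Lambda^n$ and $\delta\in\Lambda$ satisfy $\delta b=\Phi c$, where $\delta$ and $\det\Phi$ are non-zero-divisors. Let $N$ be the cokernel of $\partial:=(b|\Phi):\Lambda^{n+1}\to\Lambda^n$. Put $\xi:=(\delta,-c)\in\ker\partial$, and let $\mathfrak c$ be the ideal generated by the coordinates of $\xi$.

Let $0\to M\to N\to B\to0$ be exact. Lift $N\to B$ to maps $f_0:\Lambda^n\to\Lambda^m$ and $f_1:\Lambda^{n+1}\to\Lambda^{m+r}$ with $df_1=f_0\partial$, and put $z:=f_1(\xi)\in\Omega$. Then
\[
\Fit_\Lambda(N)=\frac{\det\Phi}{\delta}\cdot\mathfrak c,\qquad\Fit_\Lambda(M)=\frac{\det\Phi}{\delta}\cdot[\Lambda z+\mathfrak c\,\Omega,\ \Omega].
\]
\end{proposition}
\begin{proof}
By Cramer's rule, the maximal minors of $\partial$ are $\det\Phi$ and the elements $\pm c_i\det\Phi/\delta$. This gives the first equality.

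The map $\Lambda^{m+r}\oplus\Lambda^n\to\Lambda^m$, $(x,y)\mapsto dx-f_0y$, is onto because $N\to B$ is. Its kernel $E$ is therefore free of rank $r+n$. Sending $(x,y)$ to the class of $y$ gives a surjection $E\to M$. If $(x,y)\in E$ and $y=\partial u$, then $x-f_1u\in\Omega$. So the kernel of $E\to M$ is generated by the vectors
\[
(\omega,0)\quad(\omega\in\Omega),\qquad\qquad(f_1u_i,\partial u_i)\quad(0\le i\le n),
\]
where $u_0,\dots,u_n$ is the standard basis of $\Lambda^{n+1}$.

Up to a fixed unit, the determinant of $r+n$ elements of $E$ with respect to a basis of $E$ can be computed as follows. Append $m$ columns lifting the standard basis of $\Lambda^m$, and take the determinant of size $m+r+n$. The result is unchanged if the lifts are altered by elements of $E\otimes Q_\Lambda$. So we may use the columns of $\rho$, extended by zero.

Consider $r+n$ distinct generators, $j$ of which have the form $(\omega,0)$. Necessarily $j\geq r-1$.
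\begin{itemize}
\item If $j>r$, the determinant is zero.
\item If $j=r$, the matrix is block triangular. Its determinant is $\pm[\omega_1,\dots,\omega_r]$ times a maximal minor of $\partial$. These elements generate $\delta^{-1}\det\Phi\cdot[\mathfrak c\,\Omega,\Omega]$.
\item If $j=r-1$, all the $u_i$ occur. Replacing $u_0$ by $\xi$ multiplies the determinant by $\delta$ and turns that column into $(z,0)$. So the determinant is $\pm\delta^{-1}\det\Phi\cdot[z,\omega_2,\dots,\omega_r]$.
\end{itemize}
Together these determinants generate $\Fit_\Lambda(M)$.
\end{proof}

\subsection{\bf The statement of the main theorem.}\label{statement}
Let $K/k$ be a finite abelian extension of global fields of characteristic $p$, with group $G$. Let $\FF_q$ be the field of constants of $k$ and $\FF$ its algebraic closure. Put $G_\infty:=\Gal(K\FF/k)$ and $H:=\Gal(K\FF/k\FF)$. Let $\cW$ be the group of those $g\in G_\infty$ which act on $\FF$ as an integral power, written $\deg g$, of the $q$--power Frobenius. Fix $\gamma\in\cW$ of degree $1$, so that $\cW=H\times\gamma^\ZZ$. We use the ring $\cO:=\ZZ[\cW]$ and its ideals
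\[
\fa:=\Ann_\cO(\ZZ)=(\gamma-1,\ h-1\mid h\in H),\qquad\fb:=\Ann_\cO(\FF^\times)=(\gamma-q,\ h-1\mid h\in H).
\]
Note that $\cO/\fb=\ZZ[1/p]$. For a set $A$ we put $\fa_A:=\fa$ and $\fb_A:=\fb$ if $A$ is empty, and $\fa_A=\fb_A:=\cO$ otherwise.

For a place $v$ of $k$, let $q_v$ be the cardinality of its residue field, $I_v\subseteq H$ its inertia group and $\varphi_v\in\cW$ an arithmetic Frobenius. Put $\bN_v:=\sum_{h\in I_v}h$ and $e_v:=\bN_v/|I_v|$. For disjoint finite sets $S,\Sigma$ of places of $k$, put
\[
\Theta_{S,\Sigma}:=\prod_{v\in\Sigma}(1-q_ve_v\varphi_v^{-1})\cdot\prod_{v\notin S}(1-e_v\varphi_v^{-1})^{-1}\in\QQ[H][[\gamma^{-1}]].
\]
Abelian $L$--functions are rational, so this is a unit of $Q_\cO$. Let $S_\infty$ be the set of points above $S$ on the curve over $\FF$ with function field $K\FF$, and write $M_{S,\Sigma}:=\cM_{S_\infty,\Sigma_\infty}$. We use the main theorem of Greither and Popescu in the following form.

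\begin{theorem}[{\cite[Corollary 4.13]{GP1}}]\label{GP}
If $S$ and $\Sigma$ are non-empty and $S$ contains the ramified places, then $\Theta_{S,\Sigma}$ generates $\Fit_{\ZZ_\ell[[G_\infty]]}(T_\ell(M_{S,\Sigma}))$ for every prime $\ell$.
\end{theorem}

From now on $S$ and $\Sigma$ are arbitrary. Choose a non-empty finite set $R\supseteq S$, disjoint from $\Sigma$, such that $R\cup\Sigma$ contains the ramified places. Put
\[
B:=\Div^0(R_\infty)/\Div^0(S_\infty),
\]
and choose a sequence (\ref{syzygy}) for $B$ over $\cO$. This defines $\Omega$. Only local data enter here, since $\Div(\{v\}_\infty)\simeq\cO/\fd_v$ with $\fd_v:=(\varphi_v-1,\ h-1\mid h\in I_v)$.
\medskip

We now define the global invariant. Assume that $\Sigma=\emptyset$. Let $\Pic_R(K)$ be the ray class group of $K$ modulo the product of the places above $R$, and let $\Pic^0_R(K)$ be its degree zero part. They contain
\[
U_R:=\Bigl(\bigoplus_{w\mid R}\kappa(w)^\times\Bigr)\Big/\mu_K,
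\]
where $\kappa(w)$ is the residue field of $K$ at $w$ and $\mu_K$ is the group of roots of unity of $K$.

The kernel of $\cW\to G$ is infinite cyclic, generated by the Frobenius $\gamma_K$ of $K$. By Lang's theorem, $\gamma_K-1$ is surjective on $\tau_{R_\infty}(\FF)$ and on $J_{R_\infty}(\FF)$. Its kernels are $U_R$ and $\Pic^0_R(K)$. Hence
\begin{equation}\label{lang}
\begin{gathered}
\Ext^2_\cO(\Div^0(R_\infty),\FF^\times)=H^2(\cW,\tau_{R_\infty}(\FF))=H^2(G,U_R),\\
H^2(\cW,J_{R_\infty}(\FF))=H^2(G,\Pic_R^0(K)).
\end{gathered}
\end{equation}
The group $\Pic_R(K)$ is the quotient of the id\`ele class group $C_K$ by the product of the local units outside $R$ and the principal units above $R$. Since $R$ contains the ramified places, the Tate cohomology of this product is $p$--primary. So $H^2(G,\Pic_R(K))$ and $H^2(G,C_K)\subset\QQ/\ZZ$ have the same prime-to-$p$ part. As $|U_R|$ is prime to $p$, we obtain a map $H^2(G,U_R)\to\QQ/\ZZ$. Let $\inv$ be the composite
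\[
\inv:\Hom_\cO(\Omega,\FF^\times)\twoheadrightarrow\Ext^2_\cO(B,\FF^\times)\to\Ext^2_\cO(\Div^0(R_\infty),\FF^\times)=H^2(G,U_R)\to\QQ/\ZZ.
\]

\begin{definition}\label{defF}
If $\Sigma\ne\emptyset$, put $\Omega^\flat:=\Omega$. If $\Sigma=\emptyset$, put
\[
\Omega^\flat:=\{\omega\in\Omega\mid\psi(\omega)=1\text{ for all }\psi\in\Hom_\cO(\Omega,\FF^\times)\text{ with }\inv(\psi)=0\}.
\]
In both cases put $\fF_{S,\Sigma}:=\Theta_{R,\Sigma}\cdot[\Omega^\flat,\Omega]\subset Q_\cO$.
\end{definition}

We call $\Sigma$ {\it tame} if none of its places is wildly ramified in $K/k$. The empty set is tame.

\begin{theorem}\label{main}
Let $S$ and $\Sigma$ be any disjoint finite sets of places of $k$. Then $\fF_{S,\Sigma}\subseteq\cO[1/p]$, and for all primes $\ell\neq p$ we have
\[
\Fit_{\ZZ_\ell[[G_\infty]]}\bigl(T_\ell(M_{S,\Sigma})\bigr)=\fF_{S,\Sigma}\cdot\ZZ_\ell[[G_\infty]].
\]
If $\Sigma$ is tame, then $\fF_{S,\Sigma}\subseteq\cO$ and the equality also holds for $\ell=p$.
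\end{theorem}

Since $T_p(M_{S,\Sigma})=T_p(M_{S,\emptyset})$, this covers every triple $(S,\Sigma,\ell)$. If one can take $R=S$, then $B=0$, and the choice $\Omega=\cO$ gives $\fF_{S,\Sigma}=\fb_\Sigma\Theta_{S,\Sigma}$. This case contains Theorem \ref{GP}.

\subsection{\bf A presentation of $T_\ell(M_{R,\Sigma})$.}
The ring $\ZZ_\ell[[G_\infty]]$ is the product of the completions of $\cO$ at the maximal ideals containing $\ell$. From now on $\Lambda$ denotes one of these completions, and {\it if $\ell=p$ we assume that $\Sigma$ is tame}. The ring $\Lambda$ is flat over $\cO$ and over $\ZZ_\ell[\cW]$. It has the form $O[H\{\ell\}][[t]]$, with $O$ finite and unramified over $\ZZ_\ell$.

By a lattice we now mean a continuous $\ZZ_\ell[[G_\infty]]$--module which is free of finite rank over $\ZZ_\ell$. A subscript $\Lambda$ denotes the $\Lambda$--component of a lattice, or the base change of an $\cO$--module. For a lattice $L$ we put $L^*:=\Hom_{\ZZ_\ell}(L,\ZZ_\ell)$, with the action $(gf)(x)=f(gx)$. For lattices over $\Lambda$ there are functorial isomorphisms
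\begin{equation}\label{ext}
L^*\simeq\Ext^1_\Lambda(L,\Lambda)\simeq\Hom_\Lambda(L,Q_\Lambda/\Lambda).
\end{equation}
This is standard for $\Lambda=\ZZ_\ell[[t]]$. The general case follows because $\Lambda$ is free of finite rank over $\ZZ_\ell[[t]]$ and is isomorphic to its own $\ZZ_\ell[[t]]$--dual.

\begin{lemma}\label{square}
Let $v_0\notin R\cup\Sigma$ and $\Sigma':=\Sigma\cup\{v_0\}$. Then $T_\ell(M_{R,\Sigma'})_\Lambda$ is the cokernel of a square matrix $\Phi$ over $\Lambda$ with $\det\Phi=\Theta_{R,\Sigma'}$.
\end{lemma}
\begin{proof}
For a lattice $L$, let $\ch(L)\in\QQ_\ell[\cW]$ be the value at $u=\gamma^{-1}$ of $\det_{\QQ_\ell[H]}(1-\gamma u\mid L\otimes\QQ_\ell)$. If $L$ is $\ZZ_\ell[H]$--projective, it is the cokernel of $1-\gamma^{-1}\otimes\gamma$ on the projective module $\ZZ_\ell[\cW]\otimes_{\ZZ_\ell[H]}L$. So $L_\Lambda$ is then the cokernel of a square matrix of determinant $\ch(L)$ (compare \cite[Proposition 4.1]{GP1}). By Theorem \ref{criterion}, this applies to $T_\ell(M_{R,\Sigma'})$.

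Let $A,A'$ be disjoint, finite, non-empty sets of places, with $A'$ tame if $\ell=p$. The filtration of \S2 gives
\[
\ch(T_\ell(M_{A,A'}))=C\cdot\prod_{v\in A}(1-e_v\varphi_v^{-1})\cdot\prod_{v\in A'}(1-q_ve_v\varphi_v^{-1}),
\]
where $C\in Q_\Lambda^\times$ does not depend on $(A,A')$. For $\ell=p$ the last product must be omitted, but then it is a unit of $\Lambda$. Hence the class of $\ch(T_\ell(M_{A,A'}))/\Theta_{A,A'}$ in $Q_\Lambda^\times/\Lambda^\times$ does not depend on $(A,A')$. By Theorem \ref{GP} this class is trivial. Take $(A,A')=(R,\Sigma')$ and absorb the unit into $\Phi$.
\end{proof}

Put $N:=T_\ell(M_{R,\Sigma})_\Lambda$, $P:=T_\ell(M_{R,\Sigma'})_\Lambda=\Lambda^n/\Phi\Lambda^n$ and $\delta:=1-q_{v_0}\varphi_{v_0}^{-1}$. The place $v_0$ is unramified, so (\ref{changeT}) becomes an exact sequence of lattices
\begin{equation}\label{fourterm}
0\longrightarrow\Lambda/\fb_\Sigma\Lambda\longrightarrow\Lambda/\delta\Lambda\longrightarrow P\longrightarrow N\longrightarrow0.
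\end{equation}
(For $\ell=p$ the first two terms vanish.) Let $b\in\Lambda^n$ lift the image of $1$ in $P$, and write $\delta b=\Phi c$. Then $N$ is the cokernel of $\partial=(b|\Phi)$, and $\det\Phi/\delta=\Theta_{R,\Sigma}$. Define $\xi$ and $\mathfrak c$ as in Proposition \ref{minors}.

\begin{lemma}\label{content}
We have $\mathfrak c=\fb_\Sigma\Lambda$ and $\ker\partial/\Lambda\xi\simeq\Lambda/\fb_\Sigma\Lambda$.
\end{lemma}
\begin{proof}
Dualize (\ref{fourterm}). By (\ref{ext}), we have $(\Lambda/\delta\Lambda)^*=\delta^{-1}\Lambda/\Lambda$ and, in terms of row vectors, $P^*=\Lambda^n\Phi^{-1}/\Lambda^n$. The map between them sends $y\Phi^{-1}$ to $y\Phi^{-1}b=yc/\delta$. So $\Lambda/\mathfrak c\simeq(\Lambda/\fb_\Sigma\Lambda)^*$, and comparing annihilators gives the first claim.

Since $\Phi$ is injective, the first coordinate identifies $\ker\partial$ with $\{\lambda\mid\lambda b\in\Phi\Lambda^n\}$, and $\xi$ with $\delta$. The second claim now follows from (\ref{fourterm}).
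\end{proof}

By (\ref{changeS}), there is an exact sequence $0\to T_\ell(M_{S,\Sigma})_\Lambda\to N\to B_\Lambda\to0$. Proposition \ref{minors} therefore gives an element $z=f_1(\xi)\in\Omega_\Lambda$ with
\begin{equation}\label{almost}
\Fit_\Lambda\bigl(T_\ell(M_{S,\Sigma})_\Lambda\bigr)=\Theta_{R,\Sigma}\cdot[\Lambda z+\fb_\Sigma\Omega_\Lambda,\ \Omega_\Lambda].
\end{equation}

\subsection{\bf The global invariant.}
So far, $z$ is defined in terms of a presentation of the Tate module. We now show that class field theory determines its contribution.

\begin{proposition}\label{identify}
Let $\Sigma=\emptyset$. Then $\Omega^\flat_\Lambda=\Lambda z+\fb\Omega_\Lambda$ for every $\Lambda$. Moreover, $\Omega^\flat/\fb\Omega$ is a finite cyclic group of the same order as the image of $\inv$.
\end{proposition}
\begin{proof}
Every $\psi\in\Hom_\cO(\Omega,\FF^\times)$ factors through $\overline\Omega:=\Omega/\fb\Omega$, which is a finitely generated $\ZZ[1/p]$--module. So $\Omega^\flat\supseteq\fb\Omega$, and the first assertion is clear when $\fb\Lambda=\Lambda$. There remains exactly one $\Lambda$ for each $\ell\neq p$. For it we have $\Lambda/\fb\Lambda=\ZZ_\ell$, and $\mu:=\FF^\times\{\ell\}$ is a $\Lambda$--module. Let $z_\ell$ be the class of $z$ in $\Omega_\Lambda/\fb\Omega_\Lambda=\overline\Omega\otimes\ZZ_\ell$.

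Let $\psi:\Omega\to\mu$ be $\cO$--linear, and extend it to $\Omega_\Lambda$. Let $\psi_N\in\Ext^2_\Lambda(N,\mu)$ be the pull-back of its class in $\Ext^2_\Lambda(B_\Lambda,\mu)$.
\medskip

\noindent{\bf Step 1. $\inv(\psi)=0$ if and only if $\psi_N=0$.} For a lattice $L$, flatness gives
\[
\Ext^2_\Lambda(L_\Lambda,\mu)=H^2(\cW,\Hom_{\ZZ_\ell}(L,\mu)).
\]
By (\ref{weil}), the functor $\Hom_{\ZZ_\ell}(-,\mu)$ turns $T_\ell(M_{R,\emptyset})\to\Div^0(R_\infty)\otimes\ZZ_\ell$ into the inclusion $\tau_{R_\infty}(\FF)\{\ell\}\to J_{R_\infty}(\FF)\{\ell\}$, up to sign. By (\ref{lang}), we get
\[
\Ext^2_\Lambda(N,\mu)=H^2(G,\Pic^0_R(K))\{\ell\},
\]
and $\pm\psi_N$ is the image of the class of $\psi$ in $H^2(G,U_R)$. Since $H^1(G,\ZZ)=0$, the displayed group injects into $H^2(G,\Pic_R(K))\{\ell\}\subset\QQ/\ZZ$. This proves Step 1. It also shows that $|G|$ kills $\Ext^2_\Lambda(N,\mu)$.
\medskip

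\noindent{\bf Step 2. $\psi_N=0$ if and only if $\psi(z_\ell)=1$.} The group $\Ext^2_\Lambda(N,\mu)$ is the quotient of $\Hom_\Lambda(\ker\partial,\mu)$ by the maps which extend to $\Lambda^{n+1}$. The class $\psi_N$ is represented by $\psi\circ f_1$. If this map extends, it kills $\xi$, because $\xi\in\fb\Lambda^{n+1}$ by Lemma \ref{content}. Thus $\psi(z_\ell)=1$.

Conversely, suppose that it kills $\xi$. By Lemma \ref{content}, it then lies in the divisible group $\Hom_\Lambda(\ker\partial/\Lambda\xi,\mu)\simeq\mu$. A divisible group has trivial image in a group killed by $|G|$. So $\psi_N=0$.
\medskip

\noindent{\bf Step 3.} By Steps 1 and 2, $\psi(z_\ell)^{|G|}=1$ for every $\psi:\overline\Omega\to\mu$. Hence $|G|z_\ell=0$. So $z_\ell$ lies in $\overline\Omega\{\ell\}$, and it vanishes for almost all $\ell$. The $z_\ell$ generate a finite cyclic subgroup $D\subseteq\overline\Omega$.

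Decomposing a map $\psi:\overline\Omega\to\FF^\times$ into its primary parts, we see that $\inv(\psi)=0$ if and only if $\psi$ kills $D$. Maps to $\FF^\times$ separate the points of any finitely generated $\ZZ[1/p]$--module. Therefore $\Omega^\flat/\fb\Omega=D$. Since $\FF^\times$ is divisible, the image of $\inv$ is isomorphic to $\Hom(D,\FF^\times)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{almost}) and Proposition \ref{identify}, we have $\Fit_\Lambda(T_\ell(M_{S,\Sigma})_\Lambda)=\fF_{S,\Sigma}\Lambda$ for every $\Lambda$ under consideration. Every maximal ideal of $\cO$ contains a prime number, and membership in a principal ideal can be tested in the completions. This gives the integrality statements. Finally, a finitely generated ideal in a product of rings is the product of its components.
\end{proof}

\section{\bf Closed formulas and Fitting ideals of class groups}

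\subsection{\bf Duals.}
We keep the notation of \S4. For a finite set of places $W$, put $\bN_W:=\prod_{v\in W}\bN_v$. Define
\[
\fD_{S,\Sigma}:=\sum_{W\subseteq R\setminus S}\fa_{R\setminus W}\cdot\bN_W\,\Theta_{R\setminus W,\Sigma}.
\]
The factor $\fa_{R\setminus W}$ is the unit ideal unless $S=\emptyset$ and $W=R$.

\begin{theorem}\label{duals}
Assume that $\fb_\Sigma\Lambda=\Lambda$, which holds for all $\Lambda$ if $\Sigma\ne\emptyset$ or $\ell=p$. Then
\[
\Fit_\Lambda\bigl(T_\ell(M_{S,\Sigma})^*_\Lambda\bigr)=\fD_{S,\Sigma}\Lambda.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{content}, $\xi$ is part of a basis of $\Lambda^{n+1}$. So $N=\Lambda^n/\Psi\Lambda^n$ for a square matrix $\Psi$. By Proposition \ref{minors}, $\det\Psi$ generates $\Theta_{R,\Sigma}\Lambda$.

Put $M:=T_\ell(M_{S,\Sigma})_\Lambda$, $V:=R\setminus S$ and $Y_v:=\Div(\{v\}_\infty)_\Lambda=\Lambda/\fd_v\Lambda$. By (\ref{changeS}), $M$ is the kernel of $N\to\bigoplus_{v\in V}Y_v$. For $W\subseteq V$, the cokernel of $N\to\bigoplus_{v\in W}Y_v$ is the lattice $\Lambda/\fa_{R\setminus W}\Lambda$. Represent $N\to Y_v$ by a row vector $y_v\in\Lambda^n$.

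The group $I_v$ embeds in $\cW/\langle\varphi_v\rangle$, so the $I_v$--invariants of $\Lambda/(\varphi_v-1)$ are the multiples of $\bN_v$. Under (\ref{ext}), the module $Y_v^*$ is thus generated by the map $1\mapsto\nu_v:=\bN_v/(1-\varphi_v^{-1})$. Dualizing, we get
\[
M^*=\Lambda^n\Psi^{-1}\Big/\Bigl(\Lambda^n+\sum_{v\in V}\Lambda\,\nu_vy_v\Bigr),\qquad\text{so}\qquad\Fit_\Lambda(M^*)=\Theta_{R,\Sigma}\sum_{W\subseteq V}\nu_W\mathfrak n_W.
\]
Here $\nu_W:=\prod_{v\in W}\nu_v$, and $\mathfrak n_W$ is the ideal of $|W|\times|W|$ minors of the matrix with rows $y_v$, $v\in W$.

Put $\fd_W:=\sum_{v\in W}\fd_v\Lambda$. Over $\Lambda/\fd_W$, this matrix presents $\Lambda/\fa_{R\setminus W}\Lambda$. Therefore
\[
\mathfrak n_W+\fd_W=\fa_{R\setminus W}\Lambda.
\]
Also $\nu_v\fd_v\subseteq\cO$, so $\nu_W\fd_W\subseteq\sum_{v\in W}\nu_{W\setminus\{v\}}\Lambda$. For $W'\subsetneq W$ we have $\fa_{R\setminus W'}=\cO$. Induction on $|W|$ now gives
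\[
\sum_{W'\subseteq W}\nu_{W'}\mathfrak n_{W'}=\sum_{W'\subseteq W}\nu_{W'}\fa_{R\setminus W'}\Lambda.
\]
Take $W=V$, and use $\nu_{W'}\Theta_{R,\Sigma}=\bN_{W'}\Theta_{R\setminus W',\Sigma}$.
\end{proof}

Let $\iota$ be the involution of $\cO[1/p]$ given by $g\mapsto q^{\deg g}g^{-1}$ for $g\in\cW$.

\begin{corollary}\label{closed}
The following hold.
\begin{enumerate}
\item If $\ell\ne p$, then $\iota(\fF_{\Sigma,S})$ generates the Fitting ideal of $T_\ell(M_{S,\Sigma})^*$.
\item If $\ell\ne p$ and $S\ne\emptyset$, then $\iota(\fD_{\Sigma,S})$ generates the Fitting ideal of $T_\ell(M_{S,\Sigma})$.
\item If $H\{\ell\}$ is cyclic and $\fb_\Sigma\Lambda=\Lambda$, then $\Fit_\Lambda(T_\ell(M_{S,\Sigma})_\Lambda)=\fD_{S,\Sigma}\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (\ref{weil}), $T_\ell(M_{S,\Sigma})$ is $T_\ell(M_{\Sigma,S})^*$ with the action twisted by $\iota$. So (1) and (2) follow from Theorems \ref{main} and \ref{duals}.

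For (3), it suffices to show that $\Fit_\Lambda(L)=\Fit_\Lambda(L^*)$ for every non-zero lattice $L$ over $\Lambda$. We use the classical argument of Hilbert and Burch. The ring $\Lambda$ is the quotient of the regular ring $\Lambda':=O[[x,t]]$ by one element. Over $\Lambda'$ the module $L$ is Cohen--Macaulay of codimension $2$, so it has a free resolution $0\to F_2\to F_1\to F_0\to L\to0$. The transpose of $F_2\to F_1$ presents $\Ext^2_{\Lambda'}(L,\Lambda')=\Ext^1_\Lambda(L,\Lambda)=L^*$. Up to sign, complementary maximal minors of the two maps differ by a common factor in the fraction field of $\Lambda'$. Neither family of minors has a common prime divisor, so this factor is a unit.
\end{proof}

\subsection{\bf Class groups.}
Let $\pi:\cO\to\ZZ[G]$ be the restriction map. For a finite $G$--module $A$, put $A^\vee:=\Hom(A,\QQ/\ZZ)$, with the action $(gf)(x)=f(gx)$.

\begin{corollary}\label{classgroups}
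Let $K/k$ be any finite abelian extension of global function fields, and let $\Sigma$ be tame.
\begin{enumerate}
\item We have $\Fit_{\ZZ[G]}(\Pic^0_\Sigma(K))=\pi(\fF_{\emptyset,\Sigma})$. In particular,
\[
\Fit_{\ZZ[G]}(\Pic^0(K))=\pi(\fF_{\emptyset,\emptyset}).
\]
\item If $\Sigma\neq\emptyset$, then $\fD_{\emptyset,\Sigma}\subseteq\cO$ and
\[
\Fit_{\ZZ[G]}(\Pic^0_\Sigma(K)^\vee)=\pi\Bigl(\fa\,\bN_R\Theta_{\emptyset,\Sigma}+\sum_{W\subsetneq R}\cO\,\bN_W\Theta_{R\setminus W,\Sigma}\Bigr).
\]
If $H$ is cyclic, this is also the Fitting ideal of $\Pic^0_\Sigma(K)$.
\item The Fitting ideal of $\Pic^0(K)^\vee\otimes\ZZ_\ell$ over $\ZZ_\ell[G]$ is generated by the image of $\iota(\fF_{\emptyset,\emptyset})$ if $\ell\ne p$, and by the image of $\fD_{\emptyset,\emptyset}$ if $\ell=p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $\gamma_K$--coinvariants of $T_\ell(M_{\emptyset,\Sigma})$ are $\Pic^0_\Sigma(K)\otimes\ZZ_\ell$, and those of its dual are $\Pic^0_\Sigma(K)^\vee\otimes\ZZ_\ell$ (see \cite[Corollary 5.7 and Lemma 5.16]{GP1}). Fitting ideals commute with base change, and an ideal of $\ZZ[G]$ is determined by its $\ell$--adic completions. Now apply Theorems \ref{main} and \ref{duals} and Corollary \ref{closed}. The integrality of $\fD_{\emptyset,\Sigma}$ follows as in the proof of Theorem \ref{main}.
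\end{proof}

\begin{remark}
The term $W=\emptyset$ in {\rm(2)} gives the refined Brumer--Stark theorem \cite[Theorem 5.18]{GP1}.

Our formula treats all the places of $R$ alike. The formula for $\ell=p$ in \S2.1 of the arXiv version of \cite{BBC} singles out a totally ramified place, and it can miss generators when $p$ divides the degree of that place. For a cyclic cover of $\mathbb P^1$ of degree $p$, ramified exactly at two places of degrees $1$ and $p$, it gives different ideals for the two choices.
\end{remark}

\section{\bf Unramified cyclic extensions and the necessity of the global invariant}

Let $K/k$ be unramified and cyclic of degree $n$, with $G=\langle\sigma\rangle$, and assume that $K$ has field of constants $\FF_q$. We identify $H$ with $G$ and take $\gamma$ trivial on $K$. Put
\[
s:=\sigma-1,\qquad\bN:=\sum_{g\in G}g,\qquad h_k:=|\Pic^0(k)|,\qquad w:=\gcd(n,q-1),\qquad\theta:=\sum_{\chi\ne1}L(\chi^{-1},0)\,e_\chi,
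\]
where $e_\chi$ is the idempotent of the character $\chi$ of $G$.

By Hilbert's Theorem 90, there is $f\in K^\times$ such that $\sigma(f)/f$ is a primitive $w$--th root of unity. Its divisor is $G$--invariant, so it comes from a divisor $D$ of $k$. Since $wD$ is principal on $k$, the Artin symbol of $D$ in $G$ has order $w/a$ for some divisor $a$ of $w$. The integer $a$ counts the classes of $k$ which both capitulate in $K$ and are norms from $K$. For number fields, such classes were considered by Taussky \cite{Taussky}.

\begin{theorem}\label{cyclic}
With notations as above, we have $\fF_{\emptyset,\emptyset}=\Theta_{\emptyset,\emptyset}\cdot(\fa\fb+as\,\cO)$ and
\[
\Fit_{\ZZ[G]}(\Pic^0(K))=\Bigl(\frac{h_k}{n}\,\bN,\ \ a\,s\,\theta,\ \ s^2\theta\Bigr).
\]
\end{theorem}
\begin{proof}
{\bf Step 1. The module $\Omega$.} Take $R=\{v\}$. Put $t:=\gamma-1$ and write $\varphi_v-1=\alpha t+\beta s$. The relations between the generators $t,s$ of $\fa$ are generated by $(s,-t)$ and $(0,\bN)$. So $B=\fa/(\varphi_v-1)$ is presented by
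\[
d=\begin{pmatrix}s&0&\alpha\\-t&\bN&\beta\end{pmatrix}.
\]
Multiplying on the left by $(t,s)$ shows that elements of $\Omega=\ker d$ have last coordinate zero. Hence $\Omega=\{(x,y,0)\mid sx=0,\ \bN y=tx\}$, which is generated by $(\bN,t,0)$ and $(0,s,0)$. The coordinate $y$ identifies $\Omega$ with $\fa$. We have $r=1$ and $[(x,y,0)]=\pm y/(\varphi_v-1)$. Therefore $\fF_{\emptyset,\emptyset}=\Theta_{\emptyset,\emptyset}\cdot\Omega^\flat$, with $\Omega^\flat$ viewed inside $\fa$.

The relations above also give $\fa/\fa\fb=\ZZ[1/p]\,t\oplus(\ZZ/w)\,s$. By Proposition \ref{identify}, the first formula follows if the image of $\inv$ has order $w/a$.
\medskip

\noindent{\bf Step 2. The invariant.} Since $S=\emptyset$, the map $\Hom_\cO(\Omega,\FF^\times)\to H^2(G,U_R)$ is onto. Since $G$ is cyclic, we may replace $H^2$ by $\widehat H^0$. As $v$ is unramified, the direct sum of the multiplicative groups of the residue fields above $v$ is cohomologically trivial. So $\widehat H^0(G,U_R)\simeq\Hom(G,\FF_q^\times)$.

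After multiplying $f$ by an element of $k^\times$, we may assume that it is a unit above $v$. Its residue class then generates $\widehat H^0(G,U_R)$. The image of this class in $\Pic_R(K)$ is the class of $\pm D$. Under $\widehat H^0(G,C_K)\simeq G$, the latter corresponds to the Artin symbol of $\pm D$, which has order $w/a$.
\medskip

\noindent{\bf Step 3. Descent.} The ideal $\fa\fb$ is generated by $t(\gamma-q)$, $ts$, $s(\gamma-q)$ and $s^2$. The components of $\Theta_{\emptyset,\emptyset}$ at non-trivial characters are polynomials in $u=\gamma^{-1}$. Its trivial component is $P(u)/((1-u)(1-qu))$, with $P(1)=h_k$. So $\pi$ sends the products of $\Theta_{\emptyset,\emptyset}$ with the four generators to $h_k\bN/n$, $0$, $(1-q)s\theta$ and $s^2\theta$. Since $a$ divides $q-1$, Corollary \ref{classgroups}(1) gives the second formula.
\end{proof}

\begin{proposition}\label{necessary}
For every prime $\ell$ there are a global function field $k$ and two unramified cyclic extensions $K_1,K_2$ of $k$ of degree $\ell$ with the following properties. They have the same field of constants as $k$ and the same equivariant $L$--function $\Theta_{\emptyset,\emptyset}$. The ideals $\Fit_{\ZZ[G]}(\Pic^0(K_i))$ have different indices in $\ZZ[G]$.
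\end{proposition}
\begin{proof}
Let $k$ be the function field of an elliptic curve over $\FF_q$, with $\ell\ne p$ and
\[
\Pic^0(k)\{\ell\}\simeq\ZZ/\ell\times\ZZ/\ell^2.
\]
For $\ell=2$ one can take $y^2=x^3-x$ over $\FF_5$. In general, take an elliptic curve over $\QQ$ with surjective $\ell$--adic representation. Reduce it at a prime whose Frobenius is conjugate to ${\rm diag}(1+\ell,1+\ell^2)$ modulo $\ell^3$; such primes exist by Chebotarev's theorem. By the Weil pairing, $\mu_\ell\subset\FF_q$.

For $X\in\Pic^0(k)[\ell]$, choose a divisor $D_X$ in the class $X$ and $f_X\in k^\times$ with divisor $\ell D_X$. If $X\neq0$, then $K_X:=k(f_X^{1/\ell})$ is unramified, cyclic of degree $\ell$, and has field of constants $\FF_q$. The action of Artin symbols on $f_X^{1/\ell}$ defines a character $\chi_X:\Pic^0(k)\to\mu_\ell$. The homomorphism $X\mapsto\chi_X$ is injective, so by counting it is an isomorphism onto $\Hom(\Pic^0(k),\mu_\ell)$. For $K_X$ we have $a=\ell$ if $\chi_X(X)=1$, and $a=1$ otherwise.

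Choose a basis $X_0,X_1$ of $\Pic^0(k)[\ell]$ such that $X_0$ is divisible by $\ell$. Then $X_1$ is not, so $X\mapsto\chi_X(X_1)$ is non-trivial. For $X=x_0X_0+x_1X_1$ we have $\chi_X(X)=\chi_X(X_1)^{x_1}$. This is trivial for $X=X_0$, and it is trivial on at most two of the $\ell+1$ lines. So both values of $a$ occur.

Since $k$ has genus one, the $L$--functions of the non-trivial characters of $\Gal(K_X/k)$ equal $1$. So $\Theta_{\emptyset,\emptyset}$ does not depend on $X$, and $s\theta=s$. We have $\ZZ[G]/(s^2)=\ZZ\oplus(\ZZ/\ell)s$, and $\ell^2\mid h_k$. By Theorem \ref{cyclic}, the Fitting ideal is therefore $(h_k,s)$ if $a=1$ and $(h_k,s^2)$ if $a=\ell$. These ideals have indices $h_k$ and $\ell h_k$.
\end{proof}

Thus no formula involving only $\Theta_{\emptyset,\emptyset}$ and local data at the ramified places can give the Fitting ideal of $\Pic^0(K)$, or of $T_\ell(J)$, for all abelian extensions.

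\end{document}
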